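\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nx}{{\bigcirc}}
\newcommand{\V}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\rn}{{\sim}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\mathcal L}
\newcommand{\Op}{\mathcal O}
\newcommand{\ITLp}{\mathsf{ITL^p}}
\newcommand{\ITLh}{\mathsf{ITL^h}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\init}{\mathit{init}}
\newcommand{\stay}{\mathit{stay}}
\newcommand{\move}{\mathit{move}}
\newcommand{\step}{\mathit{step}}
\newcommand{\Al}{\mathsf A}
\newcommand{\Ev}{\mathsf E}
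\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\pr}{pr}

\title{Intuitionistic temporal logic over constant domains:\\ (un)decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intuitionistic linear temporal logic is interpreted on a partial order that
evolves in time. If the order may acquire new points, the logic is decidable.
If it may not, one obtains the logic $\ITLp$ of persistent posets, whose
decidability was left open by Boudou, Di\'eguez and Fern\'andez-Duque in 2017.
We read an implication under `henceforth' as a quantifier bundled with a
modality, in parallel with the observation of Padmanabha, Ramanujam and Wang that over a
constant domain such a bundle can force different worlds to agree. We prove
that satisfiability in $\ITLp$ is $\Sigma^1_1$-complete and validity is
$\Pi^1_1$-complete, so that the logic has no recursive axiomatization. Validity
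remains this hard when `henceforth' is the only temporal operator. It does so
too when `eventually' is the only one, even without disjunction. In contrast,
the disjunction-free fragment with `next' and `henceforth' is decidable. This
settles the decidability of validity for every set of connectives containing
$\land$, $\to$ and $\bot$. The same results hold for homeomorphisms of
topological spaces.

\medskip\noindent
\emph{Keywords:} intuitionistic temporal logic, decidability, constant domains,
bundled operators.
\end{abstract}

\section{Introduction}

In \emph{Intuitionism and Formalism} \cite{Bro13}, Brouwer traced mathematics
back to the perception of time:
\begin{quote}\itshape
This neo-intuitionism considers the falling apart of moments of life into
qualitatively different parts, to be reunited only while remaining separated by
time, as the fundamental phenomenon of the human intellect [\dots]
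\end{quote}
Yet logics that combine intuitionistic implication with `next' ($\nx$),
`eventually' ($\Diamond$) and `henceforth' ($\Box$) are recent. They arise in
type systems for staged computation \cite{Dav96,KI11} and in topological
dynamics \cite{FD18}, where much of their appeal is computational. Classical
dynamic topological logic, which adds an interior operator to linear temporal
logic, is undecidable. The intuitionistic language speaks of open sets only,
and this restriction has repeatedly restored decidability; see
Table~\ref{tab:known}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Language & Models & Domain & Validity & Ref\\
\hline
classical & continuous maps & increasing & undecidable & \cite{KKWZa}\\
classical & homeomorphisms & constant & not r.e. & \cite{KKWZb}\\
intuitionistic & expanding posets & increasing & decidable & \cite{BDF17,BBDF20}\\
intuitionistic, no $\Box$ & continuous maps & increasing & decidable & \cite{FD18}\\
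intuitionistic & linear orders & constant & \textsf{PSPACE}-complete & \cite{ADFM25}\\
intuitionistic & persistent posets & constant & left open & \cite{BDF17,BBDF20}\\
\hline
\end{tabular}
\caption{Earlier results. `Classical' refers to dynamic topological logic.}
\label{tab:known}
\end{table}

The last row is our subject. A Kripke frame for the language is a poset with a
monotone map that represents the passage of time. In general, points may turn
up at the next moment that have no counterpart now, and the frame is called
\emph{expanding}. If this never happens it is called \emph{persistent}. Boudou,
Di\'eguez and Fern\'andez-Duque \cite{BDF17} proved the logic of expanding
posets decidable and showed that the logic $\ITLp$ of persistent posets lacks
the finite model property. Is $\ITLp$ decidable, or at least recursively
axiomatizable? Sound calculi are given in \cite{BDFK21}, but to our knowledge
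both questions have remained open.

The classical lower bounds \cite{GKWZ05,KKWZb} do not answer them. Those proofs
use marks that switch on and off along the order, whereas an intuitionistic
formula that is true at a point is true everywhere above it. The difference
matters: on linear orders the classical product logic is undecidable
\cite{GKWZ05}, while the intuitionistic one is in \textsf{PSPACE}.

Our approach has a parallel in first-order modal logic. Padmanabha, Ramanujam and Wang
\cite{PRW18} study fragments in which every quantifier is \emph{bundled} with a
modality (see \cite{LPRW23,JP25} for later developments). They find that
$\forall\Box$ is decidable over increasing domains, where fresh witnesses can be
created on demand. Over constant domains it is undecidable even with monadic
predicates, because it can force many worlds to interpret a coded relation in
the same way.

Now take the moments as worlds and the poset as the domain. Atoms become
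monadic predicates, implication becomes a universal quantifier over the points
above the current one, and $\Box(\alpha\to\beta)$ becomes a bundle. The
characteristic validity of persistent posets,
\[
(\nx\alpha\to\nx\beta)\to\nx(\alpha\to\beta),
\]
is then the Barcan formula. Because of it, if $\Box(p\leftrightarrow\nx p)$
holds for certain atoms, then all moments agree on every set computed from
these atoms by the intuitionistic connectives. Over an increasing domain this
fails, as a new point may refute an old implication. Thus a constant domain
supplies reliable memory. Two upsets suffice to store an arbitrary number, as a
position on the Rieger--Nishimura ladder \cite{Nis60}, and so we can run a
counter machine.

The resulting classification is shown in Table~\ref{tab:new}. It holds both for
$\ITLp$ and for the logic $\ITLh$ of homeomorphisms of topological spaces. In
addition, satisfiability for the full language is $\Sigma^1_1$-complete. This
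needs its own proof, since intuitionistically a refutable formula need not have
a satisfiable negation.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Connectives besides $\land,\to,\bot$ & Validity & Remark\\
\hline
at least $\Diamond$ & $\Pi^1_1$-complete & Corollary~\ref{cor:hard}\\
at least $\lor,\Box$ & $\Pi^1_1$-complete & Corollary~\ref{cor:hard}\\
at most $\nx,\Box$ & decidable & Corollary~\ref{cor:dec}\\
at most $\lor,\nx$ & \textsf{PSPACE}-complete & folklore\\
\hline
\end{tabular}
\caption{Validity over constant domains. The rows cover all sixteen fragments.}
\label{tab:new}
\end{table}

Several ingredients are borrowed. Ladders of intuitionistic formulas serve as
numerals in Shehtman's undecidable calculus \cite{She78}; see also \cite{CZ97}.
Counters are represented as differences of two growing quantities in
\cite{HK15}. Alternating colours replace a missing `next' in \cite{GKWZ05},
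among other places. Our filters are built as in the Rasiowa--Sikorski lemma
\cite{RS63}, and the use of B\"uchi's theorem on a sequence of finite
descriptions follows \cite{HWZ00}.

We begin with syntax and semantics, continue with the lower bounds, and then
give a tableau characterization for the disjunction-free fragment. We finish by
comparing posets with topological spaces and listing some remaining questions.

\section{The logic and its fragments}

\begin{definition}
Formulas are given by
\[
\varphi::=p\mid\bot\mid(\varphi\land\varphi)\mid(\varphi\to\varphi)\mid
(\varphi\lor\varphi)\mid\nx\varphi\mid\Diamond\varphi\mid\Box\varphi ,
\]
where $p$ ranges over a countably infinite set of atoms. For
$S\subseteq\{\lor,\nx,\Diamond,\Box\}$, the fragment $\La_S$ consists of the
formulas that use only $\land,\to,\bot$ and members of $S$.
\end{definition}

We define $\neg\varphi$ as $\varphi\to\bot$, and $\top$ and $\leftrightarrow$ as
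usual. The open sets of a space $X$ form a Heyting algebra $\Op(X)$, with
$a\Rightarrow b=\Int((X\setminus a)\cup b)$. A poset always carries the topology
whose open sets are its upsets.

An \emph{open system} is a non-empty space $X$ with a continuous open map
$s:X\to X$. When $X$ is a poset, this says that $s$ is monotone and that every
$v\succcurlyeq s(w)$ equals $s(u)$ for some $u\succcurlyeq w$. These are the
\emph{persistent posets}. A valuation assigns an open set $\V{p}{}$ to each
atom. The propositional connectives are computed in $\Op(X)$, and\footnote{The
interior is redundant on posets. Some authors define $\V{\Box\varphi}{}$ as the
largest open $U\subseteq\V{\varphi}{}$ with $s[U]\subseteq U$, which gives the
same set when $s$ is open.}
\[
\V{\nx\varphi}{}=s^{-1}\V{\varphi}{},\qquad
\V{\Diamond\varphi}{}=\bigcup_{n\ge0}s^{-n}\V{\varphi}{},\qquad
\V{\Box\varphi}{}=\Int\bigcap_{n\ge0}s^{-n}\V{\varphi}{}.
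\]
A formula is \emph{valid} on a class of systems if its value is always the whole
space, and \emph{satisfiable} if its value is sometimes non-empty. The logics
$\ITLp$ and $\ITLh$ are those of persistent posets and of systems whose map is a
homeomorphism. We work with an equivalent semantics in which the constant domain
is visible.

\begin{definition}\label{def:model}
A \emph{(constant domain) model} is a non-empty space $X$ with an open set
$\V pn$ for each atom $p$ and each moment $n\in\N$. It is a \emph{Kripke model}
if $X$ is a poset. The other formulas are evaluated as follows.
\[
\begin{array}{|rcl@{\qquad}rcl|}
\hline
\V{\bot}n&=&\emptyset & \V{\alpha\to\beta}n&=&\V\alpha n\Rightarrow\V\beta n\\
\V{\alpha\land\beta}n&=&\V\alpha n\cap\V\beta n &
\V{\alpha\lor\beta}n&=&\V\alpha n\cup\V\beta n\\
\V{\Box\alpha}n&=&\Int\bigcap_{m\ge n}\V\alpha m &
\V{\Diamond\alpha}n&=&\bigcup_{m\ge n}\V\alpha m\\
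\V{\nx\alpha}n&=&\V\alpha{n+1}&&&\\
\hline
\end{array}
\]
The model \emph{satisfies} $\varphi$ if $\V\varphi0\ne\emptyset$, and
\emph{refutes} $\varphi$ if $\V\varphi0\ne X$.
\end{definition}

We use two facts about an open set $v$ throughout. We have
$v\subseteq a\Rightarrow b$ iff $v\cap a\subseteq b$, and
$v\subseteq\V{\Box\alpha}n$ iff $v\subseteq\V\alpha m$ for all $m\ge n$.

\begin{proposition}\label{prop:cd}
A formula is valid in $\ITLh$ iff no model refutes it, and satisfiable iff some
model satisfies it. The same holds for the logic of all open systems. For
$\ITLp$ it holds with Kripke models in place of models.
\end{proposition}

\begin{proof}
In an open system $s^{-1}$ commutes with interior. So if we put
$\V pn=s^{-n}\V p{}$, induction gives $\V\varphi n=s^{-n}\V\varphi{}$.
Conversely, given a model on $X$, take $X\times\Z$ with $\Z$ discrete, the
homeomorphism $s(w,n)=(w,n+1)$, and $\V p{}=\bigcup_{n\ge0}\V pn\times\{n\}$.
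For $n\ge0$, induction shows that the $n$th slice of $\V\varphi{}$ is
$\V\varphi n$. Both constructions take posets to posets.
\end{proof}

\section{Undecidability results}

We reduce from a recurrence problem for counter machines. After explaining how
a Heyting algebra stores a counter, we give a reduction to satisfiability that
uses the whole language. We then turn to validity and remove all temporal
operators but one.

\subsection{Counters and registers}\label{sec:reg}

A \emph{counter system} of dimension $d\ge1$ is a non-empty set $\Delta$ of
\emph{transitions} $(Z,\delta)$, where $Z\subseteq\{1,\dots,d\}$ and
$\delta\in\{-1,0,1\}^d$. A \emph{run} consists of vectors $\nu_k\in\Z^d$ and
transitions $(Z_k,\delta_k)\in\Delta$, for $k\in\N$, with
\[
\nu_0=0,\qquad Z_k=\{i\mid\nu_k(i)=0\},\qquad \nu_{k+1}=\nu_k+\delta_k .
\]
The run is \emph{good} if every $i$ belongs to infinitely many $Z_k$.

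\begin{lemma}\label{lem:machine}
Deciding whether a counter system has a good run is $\Sigma^1_1$-hard.
\end{lemma}

\begin{proof}
It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter
machine, started at location $\ell_0$ with empty counters, has a computation
that visits $\ell_0$ infinitely often \cite{AH94}. Give the machine a third
counter. Before each visit to $\ell_0$, let it transfer the first counter to the
third and back, do the same with the second, and then pass through a new
location $\ell_*$. Each of the three counters is zero at some point of this
routine.

Next add one counter per location, holding $1$ when that location is current
and $0$ otherwise. Add a last counter holding $0$ at $\ell_*$ and $1$ elsewhere.
The set of empty counters now determines the location and the outcome of every
test, so the instructions can be written as transitions. One further transition,
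with $Z$ the set of all counters, sets up the initial configuration. Runs then
correspond to infinite computations.

A good run visits $\ell_*$ infinitely often, by the last counter. Conversely, if
$\ell_*$ is visited infinitely often then the routine is executed infinitely
often and at least two locations recur. Hence every counter is zero infinitely
often.
\end{proof}

For a Heyting algebra $A$, order $A^2$ componentwise and define
\[
f(x,y)=\bigl(y,\ y\lor(y\Rightarrow x)\bigr).
\]
A \emph{forward register} is a sequence $(r_k)_{k\in\N}$ in $A^2$ such that, for
each $k$, either $r_{k+1}=r_k$ or $r_k<r_{k+1}=f(r_k)$. For a \emph{backward
register} the second alternative is $r_{k+1}<r_k=f(r_{k+1})$. A register
\emph{moves} at $k$ if $r_{k+1}\neq r_k$. Each counter is given one register for
its increments and one for its decrements. Let $J=\{1,\dots,d\}\times\{+,-\}$.

\begin{definition}
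A \emph{simulation} of $\Delta$ in $A$ consists of registers $r^j$ ($j\in J$),
all forward or all backward, and transitions $(Z_k,\delta_k)\in\Delta$ such that:
\begin{itemize}
\item[(S1)] $Z_k=\{i\mid r^{i,+}_k=r^{i,-}_k\}$;
\item[(S2)] $r^{i,\pm}$ moves at $k$ iff $\delta_k(i)=\pm1$;
\item[(S3)] every $i$ belongs to $Z_0$ and to infinitely many $Z_k$.
\end{itemize}
\end{definition}

Given a sequence of transitions, let $\mu_{i,\pm}(k)$ be the number of $l<k$
with $\delta_l(i)=\pm1$.

\begin{lemma}\label{lem:sim}
If $\Delta$ has a simulation in some Heyting algebra, then it has a good run.
\end{lemma}

\begin{proof}
Put $\nu_k(i)=\mu_{i,+}(k)-\mu_{i,-}(k)$. Fix $i$ and drop it from the notation.
It suffices to show that $r^+_k=r^-_k$ iff $\mu_+(k)=\mu_-(k)$.

For forward registers let $r=r_0^+=r_0^-$. Then $r^\pm_k=f^{\mu_\pm(k)}(r)$. The
pairs $f^l(r)$ with $l\le\max(\mu_+(k),\mu_-(k))$ are distinct, because one of
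the two registers passes through them in strictly increasing order. The claim
follows.

For backward registers choose $K\ge k$ with $r^+_K=r^-_K$, and call this pair
$r$. Then $r^\pm_l=f^{\mu_\pm(K)-\mu_\pm(l)}(r)$ for $l\le K$, and as before the
iterates of $r$ up to exponent $\max(\mu_+(K),\mu_-(K))$ are distinct. So for
$l\le K$,
\[
r^+_l=r^-_l\iff\mu_+(K)-\mu_+(l)=\mu_-(K)-\mu_-(l).
\]
Taking $l=0$ gives $\mu_+(K)=\mu_-(K)$, and taking $l=k$ gives the claim.
\end{proof}

For the converse we need a space in which $f$ has an infinite orbit. A
\emph{ladder} in $X$ is a closed point $\rho$ together with open sets $a_k$,
indexed by $\N$ or by $\Z$, such that for all $k$:
\begin{itemize}
\item $a_k\subseteq a_{k+1}$ and $f(a_k,a_{k+1})=(a_{k+1},a_{k+2})$;
\item every neighbourhood of $\rho$ meets $a_{k+1}\setminus a_k$.
\end{itemize}
Our main example is the poset $P=\Z\cup\{\rho\}$ in which $\rho$ is least and,
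for integers, $l\preccurlyeq l'$ iff $l'=l$ or $l'\le l-2$. Let
$a_k=\{l\in\Z\mid l<k\}$. The upset $a_{k+1}\Rightarrow a_k$ consists of the
points that are not $\preccurlyeq k$, so it equals $a_k\cup\{k+1\}$. Hence these
sets form a ladder indexed by $\Z$.

Recall that a filter $F$ of open sets gives a quotient Heyting algebra
$\Op(X)/F$, in which two open sets are identified if they agree on some member
of $F$. The quotient map preserves the finitary operations; we never assume that
it preserves infinite joins or meets. Let $F_\rho$ be the filter of open
neighbourhoods of $\rho$. Modulo $F_\rho$ the sets of a ladder increase
strictly. So for any good run, the pairs
\begin{equation}\label{eq:intended}
r^j_n=(a_{\mu_j(n)},\,a_{\mu_j(n)+1})
\qquad\text{or}\qquad
r^j_n=(a_{-\mu_j(n)},\,a_{-\mu_j(n)+1})
\end{equation}
form a forward or a backward simulation, respectively, in $\Op(X)/F_\rho$. The
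second choice needs a ladder indexed by $\Z$.

To describe a simulation we must also say that two sets differ. For this we fix
a formula $\chi$ and use negation relative to it:
\[
\rn\alpha:=\alpha\to\chi,\qquad
\alpha_1\sqcup\dots\sqcup\alpha_l:=\rn(\rn\alpha_1\land\dots\land\rn\alpha_l).
\]
Given a model and a filter $F$, write $[\alpha]_n$ for the class of $\V\alpha n$,
and say that $\alpha$ \emph{holds at} $n$ if $\V\alpha n\in F$. Thus
$\alpha\leftrightarrow\beta$ holds at $n$ iff $[\alpha]_n=[\beta]_n$. Call $F$
\emph{classical at} $n$ if, for every $\alpha$, exactly one of $\alpha$ and
$\rn\alpha$ holds at $n$. Then $\land,\rn,\sqcup$ behave at $n$ as the Boolean
connectives.

For instance, if $\V\chi n=X\setminus\{\rho\}$, then $\V{\rn\alpha}n$ is
$X\setminus\{\rho\}$ when $\rho\in\V\alpha n$ and is $X$ otherwise. So $F_\rho$
is classical at $n$. In an arbitrary model we have to construct a filter. Given
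open sets $u\not\subseteq c$, call a family $D$ of open sets \emph{dense} if for
every open $v\subseteq u$ with $v\not\subseteq c$ there is $a\in D$ with
$v\cap a\not\subseteq c$.

\begin{lemma}\label{lem:filter}
Given $u\not\subseteq c$ and countably many dense families, there is a filter
$F$ that contains $u$ and a member of each family, and that is classical at
every $n$ for which $\V\chi n$ equals $c$ modulo $F$.
\end{lemma}

\begin{proof}
Choose open sets $u=v_0\supseteq v_1\supseteq\cdots$, none included in $c$, with
$v_{l+1}$ included in a member of the $l$th family. They generate a filter that
omits $c$. Extend it to a filter $F$ that is maximal among those omitting $c$.
If $a\notin F$, then by maximality $b\cap a\subseteq c$ for some $b\in F$, so
$a\Rightarrow c\in F$. And $a$ and $a\Rightarrow c$ cannot both be in $F$, since
$c\notin F$.
\end{proof}

Suppose that formulas $x_j,y_j$ name the present content of register $j$, and
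that $x'_j,y'_j$ name its next content. Omitting empty conjunctions, define
\begin{align*}
\zero_i&:=(x_{i,+}\leftrightarrow x_{i,-})\land(y_{i,+}\leftrightarrow y_{i,-}),
\qquad \init:=\textstyle\bigwedge_i\zero_i,\\
\stay_j&:=(x_j\leftrightarrow x'_j)\land(y_j\leftrightarrow y'_j),\\
\move_j&:=\rn\stay_j\land(x_j\to y_j)\land(x'_j\leftrightarrow y_j)\land
\bigl(y'_j\leftrightarrow(y_j\lor(y_j\to x_j))\bigr),\\
\step&:=\bigsqcup_{(Z,\delta)\in\Delta}\Bigl(
\bigwedge_{i\in Z}\zero_i\land\bigwedge_{i\notin Z}\rn\zero_i\land
\bigwedge_{j\in J_\delta}\move_j\land\bigwedge_{j\notin J_\delta}\stay_j\Bigr),
\end{align*}
where $J_\delta=\{(i,\pm)\mid\delta(i)=\pm1\}$. Let $F$ be classical at $n$, and
put $r=([x_j]_n,[y_j]_n)$ and $r'=([x'_j]_n,[y'_j]_n)$. Then $\stay_j$ holds at
$n$ iff $r=r'$, and $\move_j$ holds iff $r<r'=f(r)$. So $\step$ says precisely
that the registers make a forward step which obeys (S1) and (S2) for some
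transition.

\subsection{Satisfiability}

In this subsection $\chi,x_j,y_j$ are distinct atoms, $x'_j=\nx x_j$ and
$y'_j=\nx y_j$. A further atom $h$ marks the moments at which the machine is
running. Let $\Psi_\Delta$ be the conjunction of:
\begin{itemize}
\item[-] $\psi_1:=\Box(h\land\nx h\to\step)\land\neg\Box\rn(h\land\init)$;
\item[-] $\psi_2:=\Box\bigl(h\land\nx h\to(\chi\leftrightarrow\nx\chi)\bigr)$;
\item[-] $\psi_3:=\Box\bigl(h\to\rn\rn\nx h\land\bigwedge_i\rn\rn\Diamond\zero_i\bigr)$.
\end{itemize}
The division of labour resembles that of the reduction in \cite{PRW18}. The first
formula carries the instance, the second makes the moments agree (here, on the
meaning of $\rn$), and the third keeps the construction going. The guard $h$ is
needed because $\Psi_\Delta$ must remain true at all higher points, including
those where the registers have collapsed. At such points the machine is
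restarted at a later moment.

\begin{theorem}\label{thm:sat}
If $\Delta$ has a good run, then some Kripke model satisfies $\Psi_\Delta$. If
any model satisfies $\Psi_\Delta$, then $\Delta$ has a good run.
\end{theorem}

\begin{proof}
For the first assertion we use a model whose points record finitely many
abandoned attempts at the run, together with a finite part of a current attempt
on the poset $P$. It is constructed and verified in Appendix~A.

For the second, suppose $\V{\Psi_\Delta}0\neq\emptyset$. This open set is
disjoint from $\V{\Box\rn(h\land\init)}0$, so for some $t$ it is not included in
$\V{\rn(h\land\init)}t$. In other words,
\[
u:=\V{\Psi_\Delta}0\cap\V{h\land\init}t\ \not\subseteq\ c:=\V\chi t .
\]
For $n\ge t$ let $g_n=\V ht\cap\dots\cap\V hn$. By $\psi_2$, the sets $\V\chi n$
and $c$ agree on $u\cap g_n$.

\smallskip\noindent\textbf{Claim.} Let $\alpha$ be $\nx h$ or $\Diamond\zero_i$.
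If $v\subseteq u\cap g_n$ is open and $v\not\subseteq c$, then
$v\cap\V\alpha n\not\subseteq c$.

\smallskip
Otherwise $v\cap\V\alpha n\subseteq\V\chi n$, that is,
$v\subseteq\V{\rn\alpha}n$. By $\psi_3$ also $v\subseteq\V{\rn\rn\alpha}n$. So
$v\subseteq\V\chi n$ and hence $v\subseteq c$, a contradiction.

Since $u\subseteq g_t$, the Claim for $\nx h$ shows by induction that each
singleton $\{g_n\}$ is dense. The Claim for $\Diamond\zero_i$ then shows that
each family $\{\V{\zero_i}m\mid m\ge n\}$ is dense. Apply
Lemma~\ref{lem:filter} to all these families. The resulting filter contains
every $u\cap g_n$. So it is classical at each $n\ge t$, and $\step$ holds there
by $\psi_1$. Moreover $\init$ holds at $t$ and each $\zero_i$ holds infinitely
often. Thus $r^j_k=([x_j]_{t+k},[y_j]_{t+k})$ gives a forward simulation, and
Lemma~\ref{lem:sim} applies.
\end{proof}

\subsection{Validity with a single temporal operator}

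We treat $\La_{\lor,\Box}$ and $\La_\Diamond$ in parallel. An atom $e$ cuts time
into blocks of alternating colour, and $\eps$ ranges over the two literals
$e,\neg e$. The earlier symbols are now interpreted as follows.
\[
\begin{array}{|c|c|c|}
\hline
&\text{case }\Box&\text{case }\Diamond\\
\hline
\chi,\ x_j,\ y_j&\Box p,\text{ for distinct new atoms }p
 &\Diamond p,\text{ for distinct new atoms }p\\
\xi^\eps,\text{ for }\xi\in\{\chi,x_j,y_j\}&\Box(\eps\to\xi)&\Diamond(\eps\land\xi)\\
\Al\alpha&\Box\alpha&\rn\Diamond\rn\alpha\\
\Ev\alpha&\rn\Box\rn\alpha&\Diamond\alpha\\
\hline
\end{array}
\]
The sets $\V\xi n$ increase with $n$ in case $\Box$ and decrease in case
$\Diamond$. This lets $\xi^\eps$ read off the value of $\xi$ at the first moment
of colour $\eps$. It also obliges us to use backward registers in case
$\Diamond$.

Let $\step^\eps$ be $\step$ with $x'_j=x_j^\eps$ and $y'_j=y_j^\eps$. In case
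$\Diamond$ we also put $\kappa_j:=y'_j\to x'_j$ and replace $\move_j$ by
\begin{equation}\label{eq:back}
\rn\stay_j\land(x_j\leftrightarrow y'_j)\land(\kappa_j\to y_j)\land
\bigl(y_j\to\Diamond(y_j\land(\neg\eps\to\kappa_j))\bigr).
\end{equation}
Here $\Diamond$ does the work of the disjunction in $f$. Let $\zero_i^\eps$ be
$\zero_i$ with $x_j^\eps,y_j^\eps$ in place of $x_j,y_j$. For $\beta$ equal to
$\step$ or $\zero_i$, put
$\beta^*:=(\neg e\land\beta^e)\sqcup(e\land\beta^{\neg e})$. Finally let
\begin{align*}
\theta&:=\step^*\land(\chi\to\chi^e\land\chi^{\neg e})\land
\Ev e\land\Ev\neg e\land\textstyle\bigwedge_i\Ev\,\zero_i^*,\\
\Phi_\Delta&:=(\init\land\Al\theta)\to\chi .
\end{align*}
The formula $\Phi_\Delta$ lies in $\La_{\lor,\Box}$ in the first case and in
$\La_\Diamond$ in the second.

\begin{lemma}\label{lem:next}
Take any model and any filter. Suppose $n<t$, $[\eps]_m=0$ for $n\le m<t$, and
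$[\eps]_t=1$. Then $[\xi^\eps]_n=[\xi]_t$. In case $\Diamond$, the last three
conjuncts of \eqref{eq:back} hold at $n$ iff
$([x_j]_n,[y_j]_n)=f([x_j]_t,[y_j]_t)$.
\end{lemma}

\begin{proof}
In case $\Box$, the set $\V{\xi^\eps}n$ is the intersection of $\V{\xi^\eps}t$
with finitely many sets of class $1$, and
$\V\xi t\subseteq\V{\xi^\eps}t\subseteq\V{\eps\to\xi}t$. In case $\Diamond$, it
is the union of $\V{\xi^\eps}t$ with finitely many sets of class $0$, and
$\V{\eps\land\xi}t\subseteq\V{\xi^\eps}t\subseteq\V\xi t$. In each case both
bounds have class $[\xi]_t$. This proves the first assertion.

For the second, drop $j$ and let $b=([y]_t\Rightarrow[x]_t)$ and
$\eta=y\land(\neg\eps\to\kappa)$. For $n\le m<t$ the first assertion gives
$[\kappa]_m=b$, so $[\eta]_m=[y]_m\land b$. Also
$\V\eta t\subseteq\V{\Diamond\eta}t\subseteq\V yt$ and $[\eta]_t=[y]_t$. As $y$
decreases with time, we get $[\Diamond\eta]_n=([y]_n\land b)\lor[y]_t$. The
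three conjuncts therefore say
\[
[x]_n=[y]_t,\qquad b\le[y]_n,\qquad [y]_n\le([y]_n\land b)\lor[y]_t .
\]
Since $[y]_t\le[y]_n$, the last two together are equivalent to
$[y]_n=[y]_t\lor b$.
\end{proof}

\begin{theorem}\label{thm:val}
In either case, if $\Delta$ has a good run, then some Kripke model refutes
$\Phi_\Delta$. If any model refutes $\Phi_\Delta$, then $\Delta$ has a good run.
\end{theorem}

\begin{proof}
Given a good run, take any space $X$ with a ladder, indexed by $\Z$ in case
$\Diamond$. The poset $P$ will do. Let $\V en$ be $X$ for even $n$ and
$\emptyset$ for odd $n$. Give the atom inside $\chi$ the constant value
$X\setminus\{\rho\}$. Give the atoms inside $x_j,y_j$ the values
\eqref{eq:intended}, forward in case $\Box$ and backward in case $\Diamond$. By
monotonicity, $\chi,x_j,y_j$ have the same values as their atoms.

We use the filter $F_\rho$, which is classical at every moment. Each
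$\V{\rn\alpha}n$ is $X$ or $X\setminus\{\rho\}$, so in both cases $\Ev\alpha$
holds at $n$ iff $\alpha$ holds at some $m\ge n$. By Lemma~\ref{lem:next} with
$t=n+1$, the formula $\step^*$ holds at every $n$, and $\zero_i^*$ holds at $n$
iff $\nu_{n+1}(i)=0$. The second conjunct of $\theta$ has value $X$. Thus
$\theta$ holds at every moment.

In case $\Box$ the other conjuncts of $\theta$ begin with $\rn$, so
$\V\theta n=X$ for all $n$. In case $\Diamond$ no $\V{\rn\theta}n$ contains
$\rho$, and so neither does their union. Either way
$\rho\in\V{\init\land\Al\theta}0\setminus\V\chi0$, and $\Phi_\Delta$ is refuted.

\medskip
Conversely, suppose that a model refutes $\Phi_\Delta$. Put $c_n=\V\chi n$,
$c=c_0$ and $u=\V{\init\land\Al\theta}0$, so that $u\not\subseteq c$. Let
$g_n=\bigcap_{m<n}\V\theta m$, with $g_0=X$.

\smallskip\noindent\textbf{Claim.} For every $n$:
\begin{itemize}
\item[(a)] $c_n$ and $c$ agree on $u\cap g_n$;
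\item[(b)] $\{g_n\}$ is dense;
\item[(c)] $\{\V\alpha m\mid m\ge n\}$ is dense for each conjunct $\Ev\alpha$ of
$\theta$.
\end{itemize}

\emph{Case $\Box$.} Here $u\subseteq\V\theta n$ for all $n$, which gives (b).
The sets $c_n$ increase, so for (a) it is enough to show that
$v:=u\cap c_{n+1}$ is included in $c_n$. For $m>n$ and any $\alpha$ we have
$v\subseteq c_m\subseteq\V{\rn\alpha}m$. Also
$\V{\neg e}n\subseteq\V{\rn e}n$. Hence
$v\cap\V{\neg e}n\subseteq\V{\Box\rn e}n$, and the conjunct $\Ev e$ gives
$v\cap\V{\neg e}n\subseteq c_n$. This says $v\subseteq\V{\rn\neg e}n$. Hence
$v\subseteq\V{\Box\rn\neg e}n$, and the conjunct $\Ev\neg e$ gives
$v\subseteq c_n$.

For (c), let $v\subseteq u$ be open with $v\cap\V\alpha m\subseteq c$ for all
$m\ge n$. As $c\subseteq c_m$, we get $v\subseteq\V{\Box\rn\alpha}n$. So
$v\subseteq c_n$ by $\Ev\alpha$, and $v\subseteq c$ by (a).

\emph{Case $\Diamond$.} The sets $c_n$ decrease, and
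$\V{\chi^\eps}n\subseteq\V\eps n\cup c_{n+1}$. Since $\V en$ and $\V{\neg e}n$
are disjoint, the second conjunct of $\theta$ gives
$\V\theta n\cap c_n\subseteq c_{n+1}$. This proves (a).

For (b), let $v\subseteq u$ be open with $v\not\subseteq c$, and assume
inductively that $v':=v\cap g_n\not\subseteq c$. If
$v'\cap\V\theta n\subseteq c$, then by (a)
$v'\subseteq\V{\rn\theta}n\subseteq\V{\Diamond\rn\theta}0$. But
$v'\subseteq u\subseteq\V{\rn\Diamond\rn\theta}0$, so $v'\subseteq c$, a
contradiction. Thus $v\cap g_{n+1}\not\subseteq c$. Part (c) follows from (b),
because $g_{n+1}\subseteq\bigcup_{m\ge n}\V\alpha m$. The Claim is proved.

\smallskip
Apply Lemma~\ref{lem:filter} to the families in (b) and (c). By (a), the filter
is classical at every moment. The formula $\init$ holds at $0$, the formula
$\step^*$ holds always, and each of $e$, $\neg e$, $\zero_i^*$ holds infinitely
often. By $\step^*$, every $[e]_n$ is $0$ or $1$. Let $t_0=0$, let $t_{k+1}$ be
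the first moment after $t_k$ at which this value changes, and put
\[
r^j_k=([x_j]_{t_k},[y_j]_{t_k}).
\]
Let $t_k\le n<t_{k+1}$, and let $\eps$ be the literal that holds at $t_{k+1}$.
Then $\beta^*$ holds at $n$ iff $\beta^\eps$ does, and
$([x_j^\eps]_n,[y_j^\eps]_n)=r^j_{k+1}$ by Lemma~\ref{lem:next}. So $\step^*$ at
the moments $t_k$ shows that the $r^j$ are registers, forward or backward
according to the case, and it supplies transitions obeying (S1) and (S2). If
$\zero_i^*$ holds at $n$, then $r^{i,+}_{k+1}=r^{i,-}_{k+1}$. Since the blocks
are finite, this and $\init$ give (S3). Now apply Lemma~\ref{lem:sim}.
\end{proof}

Together with Lemma~\ref{lem:machine}, the two theorems give the lower bounds
below. The upper bounds follow by passing to countable models; see Appendix~B.

\begin{corollary}\label{cor:hard}
In both $\ITLp$ and $\ITLh$, satisfiability is $\Sigma^1_1$-complete. Validity
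for $\La_S$ is $\Pi^1_1$-complete whenever $\Diamond\in S$ or
$\{\lor,\Box\}\subseteq S$. In particular, none of these fragments is
recursively axiomatizable.
\end{corollary}

\section{Decidability results}

Every fragment not covered by Corollary~\ref{cor:hard} is included in
$\La_{\lor,\nx}$ or in $\La_{\nx,\Box}$. Our reductions needed access to
infinitely many moments and some way of forming joins. Each of these two
fragments lacks one of the two resources, and both are decidable.

\subsection{Next with disjunction}

This case is folklore; compare \cite{KI11}. In a constant domain model $\nx$
commutes with the propositional connectives, so it can be pushed down to the
atoms. The formulas $\nx^np$ take arbitrary and independent open values at
moment $0$. The problem is therefore validity in intuitionistic propositional
logic, which is the same for posets and for spaces and is
\textsf{PSPACE}-complete \cite{Sta79}.

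\subsection{Henceforth without disjunction}

Call a propositional formula \emph{plain} if it uses only $\land,\to,\bot$, and
write $\vdash$ for intuitionistic derivability. We use two classical theorems.
\begin{itemize}
\item \emph{Local finiteness} \cite{Die66,McK68}. Over finitely many variables
there are only finitely many plain formulas up to equivalence.
\item \emph{Interpolation} \cite{Ren89}. If $\alpha\vdash\beta$ with
$\alpha,\beta$ plain, then $\alpha\vdash\eta$ and $\eta\vdash\beta$ for some
plain $\eta$ over their common variables.
\end{itemize}
As $\vdash$ is decidable, representatives of the finitely many classes can be
computed by applying the connectives until no new class appears.

Fix $\varphi\in\La_{\nx,\Box}$. For each subformula $\alpha$ and each $n$ take a
variable $q^\alpha_n$, and let $V_n$ be the set of variables with index $n$. For
plain $\lambda$, let $\pr_n(\lambda)$ be its strongest plain consequence over
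$V_n$, which exists by local finiteness. The \emph{local axioms at} $n$ are the
following, for all subformulas of the shapes shown:
\begin{gather*}
\neg q^\bot_n,\qquad
q_n^{\alpha\land\beta}\leftrightarrow(q_n^\alpha\land q_n^\beta),\qquad
q_n^{\alpha\to\beta}\leftrightarrow(q_n^\alpha\to q_n^\beta),\\
q_n^{\nx\alpha}\leftrightarrow q_{n+1}^\alpha,\qquad
q_n^{\Box\alpha}\leftrightarrow(q_n^\alpha\land q_{n+1}^{\Box\alpha}).
\end{gather*}

\begin{definition}
A \emph{tableau} for $\varphi$ is a sequence of plain formulas $\gamma_n$ over
$V_n\cup V_{n+1}$ such that for all $n$:
\begin{itemize}
\item[(T1)] $\gamma_n$ derives the local axioms at $n$.
\item[(T2)] $\gamma_n\vdash\pr_{n+1}(\gamma_{n+1})$.
\item[(T3)] Let $\Box\alpha$ be a subformula, let $\beta_n$ be any plain formula
over $V_n$, and put $\beta_{m+1}=\pr_{m+1}(\beta_m\land\gamma_m)$ for $m\ge n$.
If $\beta_m,\gamma_m\vdash q^\alpha_m$ for all $m\ge n$, then
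$\beta_n,\gamma_n\vdash q_n^{\Box\alpha}$.
\end{itemize}
The tableau is \emph{open} if $\gamma_0\nvdash q_0^\varphi$.
\end{definition}

Intuitively, $\gamma_n$ lists the identities that relate two consecutive
moments. The formula $\beta_m$ is what a hypothesis $\beta_n$ still tells us at
moment $m$.

\begin{theorem}\label{thm:tab}
For $\varphi\in\La_{\nx,\Box}$ the following are equivalent:
\textup{(i)} some model refutes $\varphi$;
\textup{(ii)} $\varphi$ has an open tableau;
\textup{(iii)} some Kripke model refutes $\varphi$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Assume (i), and evaluate plain formulas in $\Op(X)$
by sending $q_n^\alpha$ to $\V\alpha n$. Let $\gamma_n$ be the strongest plain
formula over $V_n\cup V_{n+1}$ with value $X$. The local axioms and
$\pr_{n+1}(\gamma_{n+1})$ have value $X$, which gives (T1) and (T2). The value of
$q_0^\varphi$ is not $X$, which gives openness. Under the hypothesis of (T3), the
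value of $\beta_n$ is included in that of $\beta_m$, and hence in $\V\alpha m$,
for all $m\ge n$. So $\beta_n\to q_n^{\Box\alpha}$ has value $X$ and follows from
$\gamma_n$. This proves (ii).

Assume (ii), and let $\Gamma=\{\gamma_n\mid n\in\N\}$.

\smallskip\noindent\textbf{Claim 1.} If $\eta$ is plain over
$V_0\cup\dots\cup V_{m+1}$ and $\Gamma\vdash\eta$, then
$\gamma_0,\dots,\gamma_m\vdash\eta$.

\smallskip
Suppose $\gamma_0,\dots,\gamma_l\vdash\eta$ with $l>m$. Then
$\gamma_l\vdash(\gamma_0\land\dots\land\gamma_{l-1})\to\eta$, and the variables
common to the two sides lie in $V_l$. An interpolant follows from
$\pr_l(\gamma_l)$, hence from $\gamma_{l-1}$ by (T2). So $\gamma_l$ can be
dropped, and we repeat.

\smallskip\noindent\textbf{Claim 2.} Let $\lambda$ be plain and $\Box\alpha$ a
subformula. If $\Gamma,\lambda\vdash q^\alpha_m$ for all $m\ge n$, then
$\Gamma,\lambda\vdash q_n^{\Box\alpha}$.

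\smallskip
Choose $N\ge n$ such that $\lambda$ is over $V_0\cup\dots\cup V_N$. For $m\ge N$
put $\lambda_m=\lambda\land\gamma_0\land\dots\land\gamma_{m-1}$ and
$\beta_m=\pr_m(\lambda_m)$. For plain $\eta$ over $V_m\cup V_{m+1}$,
interpolation between $\lambda_m$ and $\gamma_m\to\eta$ gives
\begin{equation}\label{eq:cut}
\lambda_m,\gamma_m\vdash\eta\iff\beta_m,\gamma_m\vdash\eta .
\end{equation}
In particular $\beta_{m+1}$ is equivalent to $\pr_{m+1}(\beta_m\land\gamma_m)$.
Claim~1, applied to $\lambda\to q_m^\alpha$, and \eqref{eq:cut} give
$\beta_m,\gamma_m\vdash q_m^\alpha$ for all $m\ge N$. By (T3) we have
$\beta_N,\gamma_N\vdash q_N^{\Box\alpha}$, so
$\Gamma,\lambda\vdash q_N^{\Box\alpha}$. The local axioms at $N-1,\dots,n$ now
yield $q_n^{\Box\alpha}$.

\smallskip
We build a Kripke model. Its points are the plain formulas $\lambda$ with
$\Gamma,\lambda\nvdash\bot$, taken up to equivalence under $\Gamma$. Put
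$\lambda\preccurlyeq\lambda'$ iff $\Gamma,\lambda'\vdash\lambda$. We claim that
for all subformulas $\alpha$,
\[
\lambda\in\V\alpha n\iff\Gamma,\lambda\vdash q_n^\alpha .
\]
For atoms this is the definition of the valuation. We continue by induction on
$\alpha$. The cases of $\bot$, $\land$ and $\nx$ follow from the local axioms, as
do the right-to-left directions for $\to$ and $\Box$. If
$\Gamma,\lambda\nvdash q_n^{\alpha\to\beta}$, then
$\Gamma,\lambda\land q_n^\alpha\nvdash q_n^\beta$. So $\lambda\land q_n^\alpha$
is a point above $\lambda$ that lies in $\V\alpha n\setminus\V\beta n$. The
remaining direction for $\Box$ is Claim~2.

By openness and Claim~1, $\Gamma\nvdash q_0^\varphi$. So $\top$ is a point of the
model outside $\V\varphi0$, which proves (iii).
\end{proof}

\begin{corollary}\label{cor:dec}
Validity for $\La_{\nx,\Box}$ is decidable in both $\ITLp$ and $\ITLh$.
\end{corollary}

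\begin{proof}
After shifting indices, a tableau is an infinite word over the finite alphabet of
classes of plain formulas over $V_0\cup V_1$. Openness, (T1) and (T2) constrain
single letters or adjacent letters. In (T3), the sequence $(\beta_m)$ is the run,
from position $n$ and state $\beta_n$, of a computable deterministic finite
automaton whose states are the classes over $V_0$. So we can compute a monadic
second-order sentence over $(\N,<)$ that defines the open tableaux.
Satisfiability of such sentences is decidable \cite{Buc62}.
\end{proof}

\section{Between posets and topological spaces}

The logics $\ITLp$ and $\ITLh$ are different; see \cite{BDFK21}. The formula
$\Box(p\lor q)\to\Box p\lor\Diamond q$ is valid on posets, but it fails at
$0\in\R$ when $\V pn=(-2^{-n},2^{-n})$ and $\V qn=\R\setminus\{0\}$. The results
of the last section show that no decidable fragment sees the difference.

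\begin{corollary}
$\ITLp$ and $\ITLh$ have the same validities in $\La_{\nx,\Box}$ and in
$\La_{\lor,\nx}$.
\end{corollary}

One might hope to avoid the lower bounds by keeping to familiar spaces. A single
translation of the real line is already too much.

\begin{theorem}
Let $N\ge1$, and let $\mathcal C$ be any class of open systems that contains the
translation of $\R^N$ by a unit vector. Then validity for $\La_{\lor,\Box}$ on
$\mathcal C$ is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
Let $X$ be the open ball of radius $1/2$ around $\rho=0$. We first find a ladder
in $X$ indexed by $\N$. Define $\alpha_0=\bot$, $\alpha_1=p$ and
$\alpha_{k+2}=\alpha_{k+1}\lor(\alpha_{k+1}\to\alpha_k)$. On the subposet $\N$ of
$P$, with $p$ true only at $0$, the value of $\alpha_k$ is $\{l\mid l<k\}$. So no
$\alpha_{l+1}\to\alpha_l$ is derivable.

By Tarski's theorem \cite{Tar38}, every underivable formula is refuted in
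$\Op(\R^N)$, and hence in any open ball. Choose disjoint open balls
$B_l\subseteq X$ converging to $\rho$, and open sets $U_l\subseteq B_l$ such that
$\alpha_l$ and $\alpha_{l+1}$ differ in $\Op(B_l)$ when $p$ denotes $U_l$. Let
$a_k$ be the value of $\alpha_k$ in $\Op(X)$ when $p$ denotes $\bigcup_lU_l$.

Restriction to $B_l$ is a Heyting homomorphism, so $a_l$ and $a_{l+1}$ differ on
$B_l$. If $a_k$ and $a_{k+1}$ agree on $B_l$, then $a_m\supseteq B_l$ for all
$m\ge k+2$, and hence $l<k+2$. So $a_{k+1}\setminus a_k$ meets almost every
$B_l$, and we have a ladder.

If $\Delta$ has a good run, the proof of Theorem~\ref{thm:val} now refutes
$\Phi_\Delta$ (case $\Box$) in a model on $X$. The construction in
Proposition~\ref{prop:cd} refutes it on $X\times\Z$. This system is isomorphic to
the union of the integer translates of $X$ along the unit vector. That union is
open and invariant in $\R^N$, so truth at its points is unaffected by the rest of
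the space. Thus $\Phi_\Delta$ is not valid on $\mathcal C$. If $\Delta$ has no
good run, then $\Phi_\Delta$ is valid on all open systems.
\end{proof}

\section{Discussion}

Fixing the domain takes intuitionistic temporal logic from decidable to
$\Pi^1_1$-complete. Hence the finitary calculi shown sound for persistent posets
and for open systems in \cite{BDFK21} are incomplete, and no recursive set of
further axioms completes them. The lower bounds also apply to the language with
`until' and `release' of \cite{BBDF20}, in which $\Diamond$ and $\Box$ are
definable.

The analogy with bundled first-order modal logic has a limit. In \cite{PRW18},
giving up the universal bundle restores decidability over constant domains. Here,
giving up $\Box$ does not: $\rn\Diamond\rn\theta$ lets us assume $\theta$ at any
finite number of moments, and a filter collects these assumptions. What restores
decidability is giving up joins, both finite and infinite.

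Some questions remain. Our procedure for $\La_{\nx,\Box}$ gives no elementary
bound, and we do not know the exact complexity. We have classified fragments by
validity only, since Theorem~\ref{thm:sat} uses every connective. Finally, the
intuitionistic modal logics $\mathsf{IK4}$ and $\mathsf{IS4}$, whose semantics
has increasing domains, are now known to be decidable \cite{GKMS26,Pia26}.
Lemma~\ref{lem:next} depends on time being linear and discrete, so our argument
does not decide what happens to their constant domain versions.

\section*{Appendix A: Details of the satisfying model}

We prove the first assertion of Theorem~\ref{thm:sat}. Fix a good run. Let $M$ be
the model on $P$ in which $h$ always has value $P$, the atom $\chi$ always has
value $P\setminus\{\rho\}$, and $x_j,y_j$ have the forward values
\eqref{eq:intended}. Here $F_\rho=\{P\}$. By Section~\ref{sec:reg}, the formulas
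$\step$ and $\chi\leftrightarrow\nx\chi$ have value $P$ at all moments. So does
$\init$ at moment $0$, and each $\zero_i$ at infinitely many moments.

The points of the new model are the triples $z=(\sigma,w,k)$, where
$\sigma=(k_1,\dots,k_l)$ is a finite and possibly empty sequence of natural
numbers, $w\in P$ and $k\in\N$. Put $(\sigma,w,k)\preccurlyeq(\sigma',w',k')$ iff
one of the following holds:
\begin{itemize}
\item $\sigma'=\sigma$, $w\preccurlyeq w'$ and $k\le k'$;
\item $\sigma'$ begins with $(k_1,\dots,k_l,k'')$ for some $k''\ge k$.
\end{itemize}
This is a partial order. Let $b_0=0$ and $b_i=b_{i-1}+k_i+1$ for $1\le i\le l$.
The moments in the intervals $[b_{i-1},b_{i-1}+k_i)$ are \emph{dead} in $z$, and
those in $[b_l,b_l+k)$ are \emph{live}. The \emph{offset} of a live moment $n$ is
$n-b_l$. Each dead interval is followed by a moment that is neither dead nor
live. On passing to a higher point, dead moments stay dead. The live moments
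either all stay live with the same offsets, or all become dead.

Declare an atom true at $(z,n)$ iff $n$ is dead in $z$, or $n$ is live with offset
$m$ and the atom is true at $(w,m)$ in $M$. This defines upsets. Call a formula
\emph{local} if it is built from formulas $p$ and $\nx p$ by $\land,\lor,\to$,
without $\bot$.

\medskip\noindent\textbf{Claim.} Let $\alpha$ be local. If $n$ and $n+1$ are dead
in $z$, then $\alpha$ is true at $(z,n)$. If both are live and $n$ has offset
$m$, then $\alpha$ is true at $(z,n)$ iff it is true at $(w,m)$ in $M$. If
$\alpha$ has no $\nx$, the assumptions on $n+1$ can be omitted.

\medskip
The proof is by induction on $\alpha$, and only implication needs comment. In the
dead case the consequent is true at every point above $z$. In the live case the
consequent is true at those higher points where the moments have become dead. At
the other higher points the offset is still $m$, and the second coordinate ranges
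over exactly the $w'\succcurlyeq w$. This proves the Claim.

We now check that $\Psi_\Delta$ is true at $(z,0)$ for every $z$. Note that $h$ is
true at exactly the dead and the live moments.

If $h\land\nx h$ is true at $(z,n)$, then $n$ and $n+1$ lie in the same interval.
The local formulas $\step$ and $\chi\leftrightarrow\nx\chi$ are then true at
$(z,n)$ by the Claim. This gives $\psi_2$ and the first conjunct of $\psi_1$.

Above any point $(\sigma,w,k)$ lies $((k_1,\dots,k_l,k),\rho,1)$. At the only live
moment of this point, $h\land\init$ is true and $\chi$ is false. So
$\V{\Box\rn(h\land\init)}0$ is empty, which gives the second conjunct of $\psi_1$.

For $\psi_3$, let $h$ be true at $(z,n)$, and let $\alpha$ be $\nx h$ or
$\Diamond\zero_i$. We must show that whenever $z'\succcurlyeq z$ and $\chi$ is
false at $(z',n)$, there is $z''\succcurlyeq z'$ with $\alpha$ true and $\chi$
false at $(z'',n)$. Such a $z'$ has the form $(\sigma',\rho,k')$, and $n$ is live
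in it, say with offset $m$. Choose $k''\ge k'$ so large that $m+1<k''$ and each
$\zero_i$ has value $P$ in $M$ at some moment of $[m,k'')$. By the Claim,
$z''=(\sigma',\rho,k'')$ is as required. \qed

\section*{Appendix B: Details of the upper bounds}

Fix a formula $\varphi$, a model on $X$ and a point $w$. We find a countable model
containing $w$ in which the value of each subformula, at each moment, is the
restriction of its value in $X$.

Suppose first that $X$ is a poset. For each subformula $\alpha\to\beta$, each $n$
and each point outside $\V{\alpha\to\beta}n$, choose a point above it in
$\V\alpha n\setminus\V\beta n$. Close $\{w\}$ under these choices. The resulting
subposet is countable. Induction shows that it is as required, since on posets
all other connectives are evaluated pointwise.

For a general space, let $\mathcal B$ consist of $X$ and all finite intersections
of sets $\V\alpha n$, for subformulas $\alpha$. Choose a countable set $Y$ that
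contains $w$ and a point of every non-empty $b\setminus b'$ with
$b,b'\in\mathcal B$. Give $Y$ the topology with base
$\{b\cap Y\mid b\in\mathcal B\}$. For $b,b'\in\mathcal B$ we have
$b\cap Y\subseteq b'$ iff $b\subseteq b'$. Hence
\begin{align*}
b\cap Y\cap\V\alpha n\subseteq\V\beta n&\iff b\subseteq\V{\alpha\to\beta}n,\\
b\cap Y\subseteq\V\alpha m\text{ for all }m\ge n&\iff b\subseteq\V{\Box\alpha}n .
\end{align*}
So the restrictions to $Y$ obey the clauses for $\to$ and $\Box$, and they
obviously obey the others.

A countable poset, or a countable space with a countable base, can be coded by a
subset of $\N$ together with the values of all subformulas at all moments. The
clauses of Definition~\ref{def:model} are arithmetical conditions on the code,
uniformly in $\varphi$. Hence satisfiability and refutability are $\Sigma^1_1$,
and validity is $\Pi^1_1$, in both logics. \qed

\end{document}
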